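\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_2}

\title{Graphs with a forbidden pivot-minor partition into\\ circle graphs and line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with a forbidden pivot-minor can be partitioned into boundedly many induced subgraphs whose components are, up to substituting subsets of neighbourhoods for vertices, circle graphs or line graphs. It follows that every proper pivot-minor-closed class is linearly 2-controlled, as Davies conjectured for vertex-minors, and that its graphs are $O(k\log k)$-colourable when their neighbourhoods are $k$-colourable. Both conclusions are best possible.
\end{abstract}

\section{Introduction}

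We call a set $X$ of vertices of a graph $G$ \emph{basic} if it can be partitioned into \emph{cells} so that
\begin{itemize}
\item each cell is contained in the closed neighbourhood of a vertex of $G$,
\item any two cells are complete or anti-complete to each other, and
\item each component of the \emph{quotient}, obtained by keeping one vertex from each cell, is a circle graph or a line graph.
\end{itemize}
The set has \emph{circle type} if the quotient is a circle graph, and \emph{line type} if it is a line graph. We prove that once a pivot-minor is forbidden, boundedly many basic sets cover the graph (pivot-minors are defined in Section~2).

\begin{theorem}\label{main}
For every graph $H$ there is an integer $c$ such that the vertex set of every graph with no $H$ pivot-minor can be partitioned into at most $c$ basic sets. If $H$ is a circle graph, then they can all be chosen of line type.
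\end{theorem}

The number of parts does not depend on the clique number. This lets us determine how the chromatic number depends on that of small balls. Let $\chi^{(\rho)}(G)$ be the largest chromatic number of a ball of radius $\rho$ in $G$. A class is \emph{$\rho$-controlled} if $\chi$ is bounded on it by a function of $\chi^{(\rho)}$, and \emph{linearly} so if the function can be chosen linear.

Davies~\cite{davies} proved Geelen's conjecture that proper vertex-minor-closed classes are $\chi$-bounded. He showed that they are linearly 9-controlled, and conjectured that they are linearly 2-controlled. We prove this conjecture for the larger family of pivot-minor-closed classes.

\begin{theorem}\label{two}
Every proper pivot-minor-closed class of graphs is linearly 2-controlled.
\end{theorem}

For radius one, circle graphs are the only obstruction to a linear bound, and no class is asymptotically worse than they are.

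\begin{theorem}\label{one}
Let $\mathcal G$ be a proper pivot-minor-closed class, and let $f(k)$ be the supremum of $\chi(G)$ over $G\in\mathcal G$ with $\chi^{(1)}(G)\le k$. If $\mathcal G$ contains all circle graphs, then $f(k)=\Theta(k\log k)$. Otherwise $f(k)=O(k)$.
\end{theorem}

By induction on the clique number $\omega$, Theorem~\ref{one} gives $\chi\le 2^{O(\omega\log\omega)}$. In particular these classes are $\chi$-bounded, as conjectured by Choi, Kwon and Oum~\cite{cko} and proved for 2-controlled classes in~\cite{davies}. We recall that Davies has announced a proof of that conjecture, and we claim no priority for this consequence.

For vertex-minors, line graphs are not needed.

\begin{theorem}\label{vm}
For every graph $H$ there is an integer $c$ such that the vertex set of every graph with no $H$ vertex-minor can be partitioned into at most $c$ basic sets of circle type.
\end{theorem}

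Several earlier results are close to ours. Dvo\v{r}\'ak and Kr\'al'~\cite{dk} partitioned graphs of bounded rank-width into boundedly many parts of smaller clique number. For circle graphs, where $\chi^{(1)}=\omega$, Theorem~\ref{one} is due to Kostochka~\cite{kostochka} (the lower bound) and Davies~\cite{circle} (the upper bound), and we use both results. Hickingbotham, Illingworth, Micek and Walczak~\cite{himw} proved that proper vertex-minor-closed classes have bounded Assouad--Nagata dimension. Walczak~\cite{walczak} presented a proof that forbidding all induced subdivisions of a graph gives a 2-controlled class.

Barabash, Geelen, McCarty, McFarland and Wollan~\cite{bgmmw} have announced a structure theorem for vertex-minors (see also~\cite{mccarty}), from which we expect that Theorem~\ref{vm} could also be deduced. We know of no such theorem for pivot-minors. It would have to include the structure theory of binary matroids, whose minors correspond to pivot-minors of bipartite graphs. Allowing a bounded vertex partition avoids this difficulty.

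Apart from classical tools, the proof of Theorem~\ref{main} relies on one earlier result, a theorem of Davies~\cite{eh} on anti-complete pairs. The proof uses compactness and gives no explicit value of $c$.

\section{Preliminaries}

Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anti-complete} if none are. A vertex set is \emph{connected} if it induces a connected graph. A \emph{circle graph} is an intersection graph of chords of a circle. We write $a(x,y)\in\F$ for the adjacency of $x$ and $y$, and identify subsets of a set $Z$ with vectors in $\F^Z$.

To \emph{pivot} an edge $uv$, we complement the edges between each two of the sets $N(u)-N[v]$, $N(v)-N[u]$ and $N(u)\cap N(v)$, and exchange the names of $u$ and $v$. A \emph{pivot-minor} is obtained by pivots and vertex deletions. A \emph{vertex-minor} is obtained by vertex deletions and \emph{local complementations}, each of which complements the subgraph induced on a neighbourhood. Every pivot-minor is a vertex-minor.

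To \emph{eliminate} an edge $uv$ is to pivot it and delete $u$ and $v$. This replaces $a(x,y)$ by
\begin{equation}\label{elim}
a(x,y)+a(x,u)a(y,v)+a(x,v)a(y,u).
\end{equation}

From now on we fix $H$, and let $h=\max\{|V(H)|,4\}$. Let $K_h^t$ be obtained from $K_h$ by subdividing each edge $t$ times. The first part of the next lemma is used in~\cite{davies,eh}.

\begin{lemma}\label{universal}
Every subdivision of $K_h$ whose paths have odd length at least three has an $H$ pivot-minor. Moreover, there is a cubic graph $T$, with a parity assigned to each edge, such that every subdivision of $T$ whose paths have length at least three and the assigned parities has an $H$ pivot-minor.
\end{lemma}

\begin{proof}
Eliminating an inner edge of a path shortens it by two, so we can obtain $K_h^2$. Now eliminate the middle edges that correspond to edges of $H$, and delete all unwanted vertices.

To form $T$, expand each vertex of $K_h$ into a path on $h-3$ vertices so that the result is cubic. The new edges are even and the old ones odd. We can shorten each even path to a path $uwv$, and then eliminating $uw$ identifies $u$ with $v$. This reduces the second statement to the first.
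\end{proof}

\begin{lemma}\label{path}
Let $q_1\dots q_m$ be an induced path disjoint from a set $Z$, and let $n_i\in\F^Z$ be the neighbourhood of $q_i$ in $Z$. Eliminate $q_1q_2,q_3q_4,\dots$ in order.
\begin{enumerate}
\item[(a)] If $m$ is odd, then the neighbourhood of $q_m$ in $Z$ becomes $n_1+n_3+\dots+n_m$.
\item[(b)] If $m$ is even, $y,y'\in Z$, and $q_1$ is the only neighbour of $y$ on the path, then $a(y,y')$ changes exactly when $y'$ has an odd number of neighbours among $q_2,q_4,\dots,q_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{elim}, eliminating $q_1q_2$ adds $n_1$ to $n_3$, and in case (b) it adds $a(y',q_2)$ to $a(y,y')$. Apply induction.
\end{proof}

We shall need the following theorem, which extends work of Chudnovsky, Scott, Seymour and Spirkl~\cite{pure}.

\begin{theorem}[Davies~{\cite[Corollary 3.2]{eh}}]\label{coherent}
There is $\varepsilon>0$, depending only on $H$, with the following property. Let $G$ have no $H$ pivot-minor, and let $\mu$ be a monotone subadditive function on the subsets of $V(G)$ with $\mu(\emptyset)=0$ and $\mu(V(G))=1$. If $\mu(\{v\})<\varepsilon$ and $\mu(N(v))<\varepsilon$ for every vertex $v$, then there are anti-complete sets $A,B$ with $\mu(A),\mu(B)\ge\varepsilon$.
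\end{theorem}

In Section~3 we pass to a limit of counterexamples to Theorem~\ref{main}. In Sections~4 and~5 we find a set that cannot be split into few basic sets and is covered by infinitely many separate sets. The edges between these covers follow one of two kinds of pattern. With the first kind we can join small pieces of the graph by induced paths at will, and only line graphs avoid $H$ (Sections~6 and~7). With the second kind we can rearrange the arcs of a chord diagram at will, and only circle graphs avoid $H$ (Sections~8 and~9). Section~10 contains the applications.

\section{Large sets}

If $H$ is a circle graph, then until the end of Section~9 ``basic'' means ``basic of line type''. Let $\mu(X)$ be the least number of basic sets into which $X$ can be partitioned. Subsets of basic sets are basic, and so are unions of pairwise anti-complete basic sets. Hence $\mu$ is monotone and subadditive, $\mu(N[v])=1$, and $\mu(X)$ is attained by a component of $X$. Functions of this kind are also the setting of~\cite{walczak}.

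Suppose that Theorem~\ref{main} fails. Then there are graphs $G_n$ with no $H$ pivot-minor and $\mu(V(G_n))\ge n$. Until the end of Section~9, $G$ is their ultraproduct over a non-principal ultrafilter (see~\cite{ck}). Vertex sets, maps and orderings are internal, that is, given by a choice in each $G_n$. Notions such as path, component, parity and pivot-minor are read in the graphs $G_n$. By \L o\'s's theorem we may argue about these objects as in a finite graph, and $G$ has no $H$ pivot-minor. The word \emph{finite} keeps its ordinary meaning, and infinite sets of indices are ordinary subsets of $\mathbb N$.

A set $X$ is \emph{small} if $\mu(X)$ is finite, and \emph{large} otherwise. So $V(G)$ is large, closed neighbourhoods are small, finite unions of small sets are small, and every large set has a large component.

By countable saturation, every decreasing sequence of large sets has a common large subset. Thus a large set has a large subset that avoids countably many given small sets, and on which countably many given maps with finite ranges are constant. We call passing to such a subset \emph{shrinking}.

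\begin{lemma}\label{split}
Let $X$ be large and let $t_1,t_2,\dots$ be maps from $X$ to linearly ordered sets, all of whose fibres are small. Then there are large anti-complete sets $A,B\subseteq X$ such that $t_j(B)<t_j(A)$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Theorem~\ref{coherent}, applied to $G[X]$ and $\mu/\mu(X)$, gives large anti-complete sets $A,B$. Given $j$, let $r$ be least with $\mu(A\cap\{t_j\le r\})\ge\mu(A)/2$. Then $A\cap\{t_j<r\}$ and $A\cap\{t_j>r\}$ are both large, and so is one of the two corresponding subsets of $B$. Hence we can pass to large subsets of $A$ and $B$ that are separated by $t_j$. Do this for each $j$ in turn and take common large subsets. Infinitely many $j$ separate in the same direction, and we exchange $A$ and $B$ if necessary.
\end{proof}

A \emph{cover} of $X$ is a pair $(F,z)$, where $F$ is a connected set anti-complete to $X$, and $z$ assigns to each $x\in X$ a \emph{parent} $z(x)$ that is adjacent to $x$ and has a neighbour in $F$. We also require $z(X)$ to be linearly ordered so that $z(x)$ is the first neighbour of $x$ in $z(X)$. The fibres of $z$ are small, and if $z(B)<z(A)$ then $z(B)$ is anti-complete to $A$.

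Covers come from the levelling argument of Gy\'arf\'as~\cite{gyarfas}. Partition a large connected set into levels $L_0,L_1,\dots$ by distance from a root. The even levels are pairwise anti-complete, as are the odd ones, so some $L_k$ is large, and $k\ge2$. Then $F=L_0\cup\dots\cup L_{k-2}$, with parents chosen in $L_{k-1}$, gives a cover of $L_k$.

\section{Pivot-minors and heavy sets}

When covers are chosen one inside another, the parents from one cover may have neighbours in the connected sets of all later covers. In this section we show how to avoid this when 2-balls are small.

Let $W$ be a large set such that every 2-ball of $G[W]$ is small, and such that either
\begin{enumerate}
\item[(A)] every 3-ball of $G[W]$ is small, or
\item[(B)] for every large $U\subseteq W$, some 3-ball of $G[U]$ is large.
\end{enumerate}
A set is \emph{admissible} if it is connected and, in case (B), has finite radius. Every large subset of $W$ contains a large admissible set. Fix a cover $(F,z)$ of a large set $U$, with $U\cup z(U)\subseteq W$. For each $v\in W$, the set of $x\in U$ with $z(x)\in N[v]$ is small.

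A \emph{link} in $A\subseteq U$ consists of two distinct non-adjacent \emph{ends} $y,y'\in z(A)$ and an admissible induced path in $A$, with an even number of vertices, whose elimination as in Lemma~\ref{path} creates the edge $yy'$.

\begin{lemma}\label{link}
For every large $A\subseteq U$ there are $y\in z(A)$ and a large set $A'\subseteq A$ such that, for each $x\in A'$, some link in $A$ has ends $y$ and $z(x)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is admissible. Choose any $y\in z(A)$, partition $A\cup\{y\}$ into levels from $y$, and let $L_k$ be a large level. We claim that a large set of vertices $x\in L_k$ can be reached from $y$ by an induced path of length $k$ or $k+1$, whichever is even.

This is clear for even $k$. For odd $k$, order $L_{k-1}$ and let $p(x)$ be the first neighbour of $x$ in it. If $x$ has a neighbour $x'\in L_k$ with $p(x')<p(x)$, then a shortest path to $p(x')$ followed by $x'$ and $x$ is as required. The other vertices of $L_k$ form a small set, since $p$ is constant on each of their components. This proves the claim.

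Discard those $x$ with $z(x)\in N[y]$. Write the path to $x$ as $yq_1\dots q_m$, and cut it off at the first neighbour of $z(x)$ with even index. Now Lemma~\ref{path}(b) applies.
\end{proof}

Given ends $y_a,y_a'$, let $E_a$ be the two-dimensional space $\F^{\{y_a,y_a'\}}$. Let $N=h+\binom h2$.

\begin{lemma}\label{matching}
Suppose that a graph consists of an induced matching $y_ay_a'$ $(1\le a\le N)$ and a stable set $R$. Let $u_a\in E_a$ be non-zero. Suppose that for all $a<b$, one vertex of $R$ has neighbourhood $u_a+u_b$, and another has neighbourhood $u_a+u'$ for some $u'\in E_b-\{0,u_b\}$. Then the graph has an $H$ pivot-minor.
\end{lemma}

\begin{proof}
For $a\le h$ keep one vertex of $u_a$ and delete the other end. Give each pair $a<a'\le h$ its own index $b>h$, keep two vertices of $R$ with neighbourhoods $u_a+u_b$ and $u_{a'}+u'$, and delete the rest of $R$. As $u_b$ and $u'$ are independent, eliminating $y_by_b'$ joins these two vertices. We obtain $K_h^2$.
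\end{proof}

An admissible set $R\subseteq U'\subseteq U$ is \emph{heavy in $U'$} if there is a large $X\subseteq U'$, anti-complete to $R$, such that every vertex of $z(X)$ has a neighbour in $R$. Suppose that every large subset of $U'$ has a heavy set. Choosing them one after another, we obtain pairwise anti-complete admissible sets $R_1,R_2,\dots\subseteq U'$ and a large set $X\subseteq U'$ anti-complete to them all, such that every vertex of $z(X)$ has a neighbour in every $R_j$. We call the $R_j$ \emph{rails}.

Consider finitely many links in $X$. We call them \emph{independent} if their ends are distinct and form a stable set $Z$, and the path of each is anti-complete to the paths and ends of the others. A vector $v\in\F^Z$ is \emph{available} if infinitely many rails contain an induced path with an odd number of vertices for which the sum in Lemma~\ref{path}(a) is $v$.

Among these paths, infinitely many change the edges within $Z$ in the same way when they are eliminated. Using two of them, and deleting one of the two remaining vertices, creates a vertex with neighbourhood $v$ and changes nothing within $Z$. So $G$ has as a pivot-minor every graph obtained from $Z$ by adding some of the edges $y_ay_a'$ and a finite stable set of vertices with available neighbourhoods.

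\begin{lemma}\label{nopath}
There is a large $U_1\subseteq U$ in which no admissible induced path is heavy.
\end{lemma}

\begin{proof}
In case (B) admissible paths are finite, so none is heavy. Assume (A), and suppose that the lemma fails. Then there are rails $R_j$ that are induced paths. For $y\in z(X)$ let $t_j(y)$ be the first neighbour of $y$ on $R_j$. Shrink $X$ so that, for each $j$, the positions of all the vertices $t_j(y)$ on $R_j$ have the same parity.

By Lemma~\ref{split}, choose large anti-complete $A,B\subseteq X$ with $z(B)<z(A)$. By Lemma~\ref{link} and (A), choose a link in $A$ whose ends are at distance at least three in $G[W]$. Delete the 3-balls around these ends from $B$, and repeat inside what remains. This gives any finite number of independent links such that no vertex of a rail has two neighbours in the set $Z$ of their ends.

For $y\in Z$, let $s_j(y)\in\F^Z$ be the sum of the neighbourhoods of those vertices of $R_j$ that come before $t_j(y)$ and have the same parity. For infinitely many $j$, the map $s_j$ is the same map $s$. Call $s(y)$ and $s(y)+\{y\}$ \emph{points} of the link containing $y$. Each point is an initial sum over the positions of one parity. Hence the sum of any two distinct points is available.

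By Ramsey's theorem we may keep just $2N+3$ links, numbered $0,\dots,2N+2$, such that for $b\ne a$ the component of $s(y_a)$ in $E_b\cong\F^2$ depends only on whether $b<a$ or $b>a$, and likewise for $s(y_a')$. Call the ends of even-numbered links \emph{spare}, and let $\pi$ be restriction to the spare ends. For each other end $y$, put $v(y)=s(y)+s(y_1)$. Go through these ends in the order of their links, and \emph{select} $y$ if $\pi v(y)$ is not in the span of the vectors $\pi v(y^*)$ with $y^*$ already selected. Let $V_0$ be the span of the selected vectors $v(y)$. Note that $\pi$ is injective on $V_0$. We claim that
\begin{equation}\label{local}
v(y)\in V_0+E_1+E_a\qquad\text{for each end $y$ of an odd-numbered link $a$.}
\end{equation}
We may assume that $y$ is not selected. If $a=1$ then $\pi v(y)=0$, and so $v(y)\in E_1$. If $a>1$, consider a linear dependence between $\pi v(y)$ and earlier selected vectors, and let $Y$ be the set of ends of link $a$ that occur in it. Comparing the components in $E_{a-1}$ and $E_{a+1}$, we see that $\sum_{y^*\in Y}s(y^*)$ has the same component in every $E_b$ with $b\ne a$. Let $Y_1$ be the set of corresponding ends of link~1. Then $\sum_{y^*\in Y\cup Y_1}v(y^*)\in E_1+E_a$. All terms of this sum other than $v(y)$ lie in $V_0+E_1$, so~\eqref{local} follows.

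Thus for each point $p$ of an odd-numbered link $a>1$ there is a unique $\ell(p)\in E_a$ with $p+s(y_1)+\ell(p)\in V_0+E_1$. As $\ell(s(y)+\{y\})=\ell(s(y))+\{y\}$, the points of link $a$ give at least two non-zero values of $\ell$.

Add to $Z$ the edges $y_ay_a'$ for odd $a$. Add a vertex for each selected vector $v(y)$, and a vertex for each sum $p+p'$ of two distinct points of odd-numbered links other than link~1. Take the vertices of the first kind in turn, and eliminate an edge from each to a spare end. This is possible because their restrictions to the spare ends are independent. All neighbours of spare ends are added vertices, so by~\eqref{elim} these steps just perform Gaussian elimination on the neighbourhoods of the added vertices. After we delete link~1 and the remaining spare ends, the vertex for $p+p'$ has neighbourhood $\ell(p)+\ell(p')$. Lemma~\ref{matching} now gives a contradiction.
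\end{proof}

\begin{lemma}\label{noheavy}
There is a large $U_2\subseteq U$ in which no admissible set is heavy.
\end{lemma}

\begin{proof}
Otherwise we can find rails $R_j$ and a set $X$ inside $U_1$. Order each $R_j$ by distance from a root, breaking ties arbitrarily. For $y\in z(X)$ let $t_j(y)$ be its first neighbour in $R_j$, and let $Q_j(y)$ be a shortest path in $R_j$ from the root to $t_j(y)$. This path is admissible, so it is not heavy in $U_1$. The maps $x\mapsto t_j(z(x))$ have small fibres, because 2-balls are small.

We choose $N+h$ links in turn. At each step, use Lemma~\ref{split} to choose large anti-complete $A,B\subseteq X$, and keep infinitely many rails with $t_j(z(B))<t_j(z(A))$. By Lemma~\ref{link} and shrinking, choose a link in $A$ with ends $y,y'$ such that $y'$ has no neighbour in any $Q_j(y)$. Shrink $B$ so that it is anti-complete to $\{y,y'\}$, and so that $z(B)$ is anti-complete to $\{y,y'\}$, to the path of the link, and to all the paths $Q_j(y)$ and $Q_j(y')$.

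For $p\in z(B)$, let $P_j(y,p)$ be a shortest path from $t_j(y)$ to $t_j(p)$ in $G[Q_j(y)\cup Q_j(p)]$. Shrink $B$ and keep infinitely many rails so that the parity of its number of vertices depends on neither $j$ nor $p$. Call this the parity of the link. Then replace $X$ by $B$.

The resulting links are independent. An end of one link has no neighbour in $Q_j(p)$ when $p$ is an end of a later link, by the ordering of $R_j$. It also has none when $p$ is an end of an earlier link, by the shrinking of $B$. So let $a<b$ and $p\in\{y_b,y_b'\}$. The only edges from $P_j(y_a,p)$ to ends of links are $y_at_j(y_a)$, $pt_j(p)$, and possibly edges to $y_b$ when $p=y_b'$.

If $h$ links are even, we join each two of their ends $y_a$ through a different rail. This gives an induced subdivision of $K_h$ with paths of odd length at least three, contrary to Lemma~\ref{universal}. So $N$ links are odd. For two of them with $a<b$, the vector $\{y_a,y_b\}$ is available, and so is one of $\{y_a,y_b'\}$ and $\{y_a,y_b,y_b'\}$. This contradicts Lemma~\ref{matching}.
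\end{proof}

\section{Multicovers}

A \emph{multicover} of a large set $X_0$ is a sequence of covers $(F_i,z_i)$, $i\in\mathbb N$, such that $F_i$ is anti-complete to $F_j\cup z_j(X_0)$ whenever $i<j$. This is a variant of the multicovers in~\cite{css,davies}. We call the indices \emph{rows}, and the vertices $z_i(x)$ the parents in row $i$. Different rows have no parent in common. The multicover is \emph{pure} if $F_j$ is anti-complete to $z_i(X_0)$ for all $i\ne j$. It is \emph{pointed} if each $F_j$ is a single vertex $f_j$ that is complete or anti-complete to each $z_i(X_0)$.

A \emph{state} is a pair $(X,I)$, where $X\subseteq X_0$ is large and $I$ is an infinite set of rows. Its parents are the vertices $z_i(x)$ with $i\in I$ and $x\in X$. \emph{Substates} are obtained by taking subsets of $X$ and $I$.

A vertex $c\in X_0$ has \emph{pattern} $(\alpha,\beta)$ on $(X,I)$ if, for all $i,j\in I$, the vertex $z_i(c)$ is anti-complete to $X$, and $a(z_i(c),z_j(x))$ is constant for $x\in X$, with value $\alpha$ if $i<j$ and $\beta$ if $i>j$. By shrinking and the infinite Ramsey theorem, every state has a substate on which a given $c$ has a pattern.

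We call $c$ a \emph{$\gamma$-tap} on $(X,I)$ if it has pattern $(\gamma,\gamma)$. We say that $\gamma$-taps are \emph{dense} in a state if, for every substate $(X,I)$, some $c\in X$ is a $\gamma$-tap on a substate of $(X,I)$.

\begin{lemma}\label{multicover}
One of the following holds.
\begin{enumerate}
\item[(a)] There is a pure multicover with 0-taps dense in $(X_0,\mathbb N)$.
\item[(b)] For every large $U$, some 2-ball of $G[U]$ is large, and there is a pointed multicover.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G[U]$ has a large 2-ball for every large $U$. Given a large set, let $f_j$ be the centre of such a ball, and pass to the vertices at distance exactly two from it. These have a cover with $F_j=\{f_j\}$. Shrink so that $f_j$ is complete or anti-complete to the parents in each earlier row, and repeat. A common large subset of the resulting sets gives (b).

Otherwise there is a large $W$ as in Section~4. We choose covers one inside another, with each $F_i$ admissible, by levelling a large admissible set from a centre. After choosing $(F_i,z_i)$, we use Lemma~\ref{noheavy} to pass to a large set in which no admissible set is heavy for $z_i$. When a later $F_j$ is chosen, we can therefore shrink so that no parent in row $i$ has a neighbour in $F_j$. This gives a pure multicover inside $W$. Each parent $z_i(c)$ is adjacent to $z_j(x)$ for only a small set of $x$, so by shrinking every $c$ is a 0-tap on a substate of any given state.
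\end{proof}

\section{Claws and line graphs}

A \emph{claw} in $X$ on three given rows is an induced tree that consists of one parent from each of these rows and at most four vertices of $X$, and whose leaves are all parents. Attaching a path to each of its three parents gives a subdivision of $K_{1,3}$.

The next lemma is in the spirit of the three-in-a-tree theorem~\cite{three}. Its proof remains valid if the edges between parents are altered arbitrarily.

\begin{lemma}\label{claw}
Let $X$ be large. Suppose that $a(z_i(x),z_j(x))$ is the same for all $x\in X$ and distinct $i,j\in\{1,2,3\}$. Suppose also that there is no large $X'\subseteq X$ with $z_1(X')$ complete to $z_2(X')$. Then there is a claw in $X$ on rows $1,2,3$.
\end{lemma}

\begin{proof}
Suppose not. Then the three parents of each $x$ form a triangle, and no three parents from different rows induce a path. So if $z_i(x)$ is adjacent to $z_j(x')$, and $\{i,j,k\}=\{1,2,3\}$, then $z_k(x)z_j(x')$ and $z_i(x)z_k(x')$ are edges. Repeating this, $z_i(x)z_j(x')$ is an edge for all $i\ne j$. This relation between $x$ and $x'$ is transitive, by the path $z_1(x)z_2(x')z_3(x'')$.

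Hence the parents are partitioned into \emph{classes}, each meeting all three rows, so that parents from different rows are adjacent exactly when they are in the same class. Let $\kappa(x)$ be the class containing the parents of $x$. By hypothesis, the fibres of $\kappa$ are small. Let $S(x)$ be the set of classes in which $x$ has a neighbour. Below, $u_1,u_2,u_3$ always denote parents from three different rows.

Suppose that $x$ has a neighbour $u_1$ in a class $K$, and has neighbours in all three rows in another class $L$. Then $x$ is adjacent to every $u_2\in K$, since otherwise $u_2u_1xu_3$ is a claw for some $u_3\in L$. Repeating this, $x$ is complete to $K$. We apply this first with $L=\kappa(x)$ and then with $K=\kappa(x)$. It follows that if $|S(x)|\ge2$, then $x$ is complete to each class in $S(x)$. So $|S(x)|\le2$, or else $x$ is the centre of a claw.

Let $|S(x)|=|S(x')|=2$. If $S(x)\cap S(x')=\emptyset$, then $x$ and $x'$ are non-adjacent. Otherwise they would form a claw with $u_1,u_2$ from the two classes of $S(x)$ and $u_3$ from a class of $S(x')$. If $|S(x)\cap S(x')|=1$, then they are adjacent, since otherwise there is a claw $u_2xu_1x'u_3$ with $u_1$ in the common class. So the vertices with $|S(x)|=2$ form a basic set of line type, whose cells are the fibres of $S$.

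It remains to consider the vertices with $S(x)=\{\kappa(x)\}$. Let $\Gamma$ be the graph on them formed by the edges $xx'$ of $G$ with $\kappa(x)\ne\kappa(x')$. The components of $\Gamma$ on which $\kappa$ takes at most two values together form a bipartite graph. On either side of the bipartition, each component in $G$ lies in one fibre of $\kappa$. So both sides are small. Call the other components of $\Gamma$ \emph{rich}. We make three observations.

First, if $xx'\in E(\Gamma)$, then $x$ is complete to $\kappa(x)$. Otherwise there is a claw $u_2u_1xx'u_3$, with $u_1,u_2\in\kappa(x)$ and $u_3\in\kappa(x')$.

Second, two vertices of a rich component with different values of $\kappa$ are adjacent. Indeed, if a path $x'xx''$ of $\Gamma$ takes three values of $\kappa$, then $x'x''$ is an edge, since otherwise the path and three parents form a claw. A rich component contains such a path, and hence a triangle. Take a maximal set $C$ containing this triangle in which vertices with different values are adjacent. If $v\notin C$ is adjacent in $\Gamma$ to $x\in C$, then $v$ is adjacent to every vertex of $C$ whose value is neither $\kappa(v)$ nor $\kappa(x)$. Using one such vertex, $v$ is also adjacent to those of value $\kappa(x)$. This contradicts maximality, so $C$ is the whole component.

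Third, if $x,x'$ lie in different rich components and $\kappa(x)=\kappa(x')$, then they are adjacent. Otherwise choose $d$ in the component of $x$ and $d'$ in that of $x'$ so that $\kappa(d),\kappa(d'),\kappa(x)$ are distinct. Then $z_2(d)\,d\,x\,z_1(x)\,x'\,d'\,z_3(d')$ is a claw.

Take as cells the non-empty intersections of rich components with fibres of $\kappa$. Each lies in the neighbourhood of a parent. Two cells are complete if they share a component or a fibre, and are anti-complete otherwise. So the rich components form a basic set of line type. We conclude that $X$ is small, a contradiction.
\end{proof}

\section{Pivot-minors and taps}

In this section we use taps to join claws into a subdivision of the graph $T$ from Lemma~\ref{universal}. We first reduce to pure multicovers and 0-taps, using the pivots of Davies~\cite[Lemma~9.3]{davies}.

\begin{lemma}\label{straighten}
Suppose that $\gamma$-taps are dense in some state of a pointed multicover, and let $m\in\mathbb N$. Then there is a substate $(X,I)$ with the following property. Let $G'$ be the graph on $X$ and the sets $F_i\cup z_i(X)$, $i\in I$, obtained from $G$ as follows. For all $i\ne j$, add $\gamma$ to every adjacency between $z_i(X)$ and $z_j(X)$, and delete all edges between $z_i(X)$ and $F_j$. Then the subgraph of $G'$ induced on $X$ and any $m$ rows is a pivot-minor of $G$.
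\end{lemma}

\begin{proof}
Choose $m$ successive $\gamma$-taps, each time passing to the substate on which it is a tap. Let $(X,I)$ be the last substate. Given $m$ rows of $I$, assign to each row $i$ a different one of these taps, and let $n_i$ be its parent in row $i$. Keep only $X$ and the sets $\{f_i,n_i\}\cup z_i(X)$ for these rows.

We pivot the edges $f_in_i$ in increasing order of $i$. When we reach row $i$, the neighbours of $f_i$ are just $n_i$ and $z_i(X)$, and $n_i$ is complete or anti-complete to $z_i(X)$. The remaining neighbours of $n_i$ are the vertices $f_j$, $j>i$, that are complete to $z_i(X)$, together with all kept parents in later rows if $\gamma=1$. The pivot complements the edges between $z_i(X)$ and these remaining neighbours. Of the two ends of the pivoted edge, we keep the one that now has the former neighbours of $f_i$, and call it $f_i$. This maintains the stated description for the next row, and at the end we have the required graph.
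\end{proof}

\begin{lemma}\label{notaps}
In a pure multicover, 0-taps are not dense in any state. In a pointed multicover, neither 0-taps nor 1-taps are dense in any state.
\end{lemma}

\begin{proof}
Suppose otherwise. The construction below uses a number of rows that is bounded in terms of $h$. So in the pointed case we may work in the graph $G'$ of Lemma~\ref{straighten}. In either case the multicover is then pure and 0-taps are dense.

A vertex has \emph{colour} 1 on a state $(X,I)$ if it is anti-complete to $X$ and complete to the parents of the state. It has colour 0 if it is anti-complete to both. Every vertex has a colour on some substate of any given state, by shrinking and the pigeonhole principle. Passing to a substate, we may assume one of the following.
\begin{enumerate}
\item[(i)] No vertex of $X$ and no parent of the state has colour 1 on a substate.
\item[(ii)] For every substate $(X',I')$, some vertex of $X'$ or some parent of $(X',I')$ has colour 1 on a substate of $(X',I')$.
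\end{enumerate}

Every state contains a claw. To see this, consider the pairs of rows $i<j$ in turn. Shrink $X$ so that $a(z_i(x),z_j(x))$ is constant, and, if this is possible, so that $z_i(X)$ is complete to $z_j(X)$. Take a common large subset, and apply Ramsey's theorem to the rows. Since 0-taps are dense, there cannot be infinitely many pairwise complete rows. Hence Lemma~\ref{claw} applies to some three rows.

We now choose a sequence of finite \emph{blocks}, each from the current state. After choosing a block that is not a tap, we remove its rows from the state and pass to a substate on which each of its vertices has a colour.

\emph{Taps.} For each incidence $(v,e)$ of a vertex and an edge of $T$, choose a vertex $c$, and pass to a substate on which $c$ is a 0-tap and has a colour. Its block consists of $c$ and two parents $z_i(c),z_j(c)$, whose rows are specified in the next two steps. We give these two parents colour 0.

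\emph{Claws.} Next, for each vertex $v$ of $T$, choose a claw. Assign its three rows to the three incidences $(v,e)$. This specifies the row $i$ of each incidence.

\emph{Edges.} Finally, for each edge $e$ of $T$, choose two rows $j,j'$ of the current state and assign them to its two incidences. For an incidence with tap $c$ and rows $i,j$, call the connected set
\[
D=F_i\cup\{z_i(c),c,z_j(c)\}\cup F_j
\]
its \emph{wire}. Call an edge from a vertex of colour 1 to a parent in a later block \emph{stray}. Let $p$ be the parent in row $i$ of the claw. Shrink $X$ so that the shortest path from $p$ to $z_j(x)$, with interior in $D$ and without stray edges, has the same parity for all $x\in X$. Here we regard $z_j(x)$ as part of the new block. Do the same for the other incidence of $e$.

We have two options for the block of $e$. For the \emph{odd} option, take a large component of $X$ and the parent $z$ in row $j$ of one of its vertices. The component is not contained in $N(z)$, so it has an edge $xx'$ with $z$ adjacent to $x$ and not to $x'$. The block is $\{z,x,x',z'\}$, where $z'=z_{j'}(x')$. If $z$ and $z'$ are not already adjacent, then eliminating $xx'$ makes them so.

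For the \emph{even} option, take any $x\in X$ and the block $\{z,x,z'\}$, where $z=z_j(x)$ and $z'=z_{j'}(x)$. If $zz'$ is not an edge, the block is a path of length two. If it is, and we attach a path to each of $z$ and $z'$, then eliminating $xz$ identifies $z$ with $z'$. We choose the option that gives the whole connection between the two branch vertices the parity assigned to $e$.

In case (ii) we also insert two vertices between each two consecutive blocks, each as a block of its own. The first is a vertex $p^*$ of colour 1. The second is a parent $q^*$ of colour 0, which exists because 0-taps are dense. Their rows are used for nothing else.

Consider the subgraph induced on all the blocks and wires. Parents of a tap have no neighbours in later blocks, except possibly in their own row. So the only edges between different blocks are the stray edges, and edges between the two chosen parents in one row.

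In case (i) there are no stray edges. In case (ii) we remove them by eliminating the edges $p^*q^*$ in order. When we reach $p^*q^*$, let $Y$ be the set of vertices of colour 1 in the block just before it, and let $Z$ be the set of parents in all blocks after it. Apart from each other, $q^*$ has neighbourhood $Y$, and $p^*$ has neighbourhood $Z$ or $Y\cup Z$. By~\eqref{elim}, the elimination deletes precisely the edges between $Y$ and $Z$.

Now the wires are pairwise anti-complete, and each has neighbours outside it only at its two intended ends. Keep a shortest path through each wire, and simplify the blocks of the edges as described above. We obtain a subdivision of $T$ with paths of length at least three and the assigned parities, contrary to Lemma~\ref{universal}.
\end{proof}

\section{Pivot-minors and words}

In this section we show that a large set either looks like a circle graph or contains a vertex that behaves like two separate chords.

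A \emph{word} is a sequence in which every letter occurs an even number of times. Letters $u,v$ are \emph{interlaced} if the number of pairs consisting of an occurrence of $u$ and a later occurrence of $v$ is odd. This relation is symmetric and is invariant under cyclic shifts. Let $I(w)$ be the graph that it defines on the letters of $w$. Circle graphs are the graphs $I(w)$ in which every letter occurs twice.

Suppose that $u$ and $v$ occur twice and are interlaced, say $w=uPvQuRvS$ up to a cyclic shift. Then eliminating $uv$ from $I(w)$ gives $I(PSRQ)$. Indeed, let $x_P$ be the number of occurrences of $x$ in $P$ modulo two, and so on. Then $a(x,u)=x_R+x_S$ and $a(x,v)=x_Q+x_R$. So the change in~\eqref{elim} counts the pairs of occurrences of $x$ and $y$ that lie in two different ones of $Q,R,S$. These are the pairs whose order is reversed.

Declare some of the letters that occur twice to be \emph{ordinary}, and all other letters \emph{special}. Reading $w$ cyclically gives an Euler tour of a digraph whose vertices are the ordinary letters. The special letters are written along its edges. The next lemma is a form of the classical relation between Euler tours and pivots~\cite{kotzig,bouchet}.

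\begin{lemma}\label{reroute}
Suppose that a closed directed trail passes through every occurrence of a special letter, and reads them in the order $w'$. Then $I(w')$ is a pivot-minor of $I(w)$.
\end{lemma}

\begin{proof}
Extend the trail to an Euler tour by inserting closed trails. Consider the ordinary letters at which this tour pairs incoming with outgoing edges differently from $w$. If there are any, then two of them are interlaced, since otherwise the tour would close up between the occurrences of an innermost one. Eliminate these two. The word $PSRQ$ above follows the new tour at both of them, so we can repeat. When none are left, delete the remaining ordinary letters.
\end{proof}

Let $J$ be a graph with distinguished vertices $p_1,\dots,p_K$, called \emph{ports}. A \emph{diagram} of $S\subseteq V(J)$ is a list of sequences $\sigma_0,\dots,\sigma_K$, called \emph{strands}, such that $I(\sigma_0\cdots\sigma_K)=J[S]$ and the following holds. A port $p_k\in S$ occurs an odd number of times in $\sigma_0$ and in $\sigma_k$, and every other pair of a vertex and a strand has an even number of occurrences.

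If every vertex of $S$ occurs exactly twice, the diagram defines an Eulerian digraph on $S$ and a new \emph{root} $r$, in which each strand is a closed trail from $r$. For $X\subseteq S$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Its size is even.

A \emph{position} of a vertex $v\notin S$ is a set $\Sigma$ of edges such that writing $v$ once on each of them gives a diagram of $S\cup\{v\}$. Positions have even size. Adding to $\Sigma$, modulo two, the two edges on either side of one occurrence of $s\in S$ changes only whether $v$ and $s$ are interlaced. In particular, if $\Sigma$ is a position, then so is $\Sigma+\delta(X)$ for every $X\subseteq S$.

We call $J$ \emph{twisted} if, possibly after eliminating edges with no end at a port, it has such a diagram, a vertex $v$, and a position $\Sigma$ of size four with the following property. There are four edge-disjoint directed trails from $r$ to $r$, not meeting $r$ in between, that each contain one edge of $\Sigma$.

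Such trails exist if, for every $X\subseteq S$,
\begin{equation}\label{menger}
|\delta(X)|+2\,|\{e\in\Sigma: e\text{ has no end in }X\}|\ge8.
\end{equation}
Indeed, subdivide the four edges and identify the new vertices to a vertex $q$. The left side of~\eqref{menger} is the size of the cut around $X\cup\{q\}$, and half of its edges are directed outwards. By Menger's theorem there are four edge-disjoint paths from $q$ to $r$. By counting degrees, the remaining edges contain four edge-disjoint paths from $r$ to $q$. Join these in pairs along the edges of $\Sigma$.

The idea of growing a circle graph one vertex at a time, which we use next, comes from the structure theory of vertex-minors~\cite{mccarty,bgmmw}.

\begin{lemma}\label{twisted}
There is an integer $K$ with the following property. Suppose that $H$ is not a circle graph. Let $J$ be a connected induced subgraph of $G$ with ports $p_1,\dots,p_K$, further vertices $x_1,\dots,x_K$, and a large set $C$ of non-ports. Suppose that
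\begin{itemize}
\item $p_k$ is adjacent to $x_k$, and is anti-complete to $\{x_l:l>k\}$, and
\item each $c\in C$ has neighbours $y_1,\dots,y_K$ in $J$ such that $x_k$ is adjacent to $y_k$, and is anti-complete to $\{y_l:l>k\}$.
\end{itemize}
Then $J$ is twisted.
\end{lemma}

\begin{proof}
Suppose not. Choose $S$ as large as possible, with a diagram in which each vertex occurs twice, such that
\begin{enumerate}
\item[(a)] $|\delta(X)|\ge\min\{8,2|X|+2\}$ for every non-empty $X\subseteq S$, and
\item[(b)] every vertex outside $S$ has a position of size at most two.
\end{enumerate}
The empty set satisfies these conditions. Call a non-empty $X\subseteq S$ \emph{tight} if $|\delta(X)|\le6$. A tight set is a single vertex, or two vertices joined by one edge. Two edges are \emph{close} if they are equal or both have an end in the same tight set. The number of edges close to a given one is bounded by an absolute constant. We measure distances between edges in the graph of this relation.

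For each $v\notin S$ fix a smallest position $\Sigma(v)$. Call $v$ \emph{silent} if $\Sigma(v)=\emptyset$, and \emph{short} otherwise. The silent vertices are the non-ports outside $S$ with no neighbour in $S$.

\medskip\noindent(1) \emph{If $v$ is short, then the two edges of $\Sigma(v)$ are close.}

Suppose not, and add $v$ to the diagram. For $X\subseteq S$ the cut around $X$ does not get smaller. The cut around $X\cup\{v\}$ has size $|\delta(X)|$ plus twice the number of edges of $\Sigma(v)$ with no end in $X$. So (a) still holds.

Every other vertex now has a position of size at most four, since we need only correct its adjacency to $v$. By maximality, some vertex has a smallest position $\Sigma$ of size exactly four. We check~\eqref{menger} in the new diagram, where only tight sets need attention. Since $\Sigma+\delta(\{s\})$ is also a position, each vertex $s$ meets at most two edges of $\Sigma$. This settles $X=\{s\}$. If $X=\{s,t\}$ is tight and meets all four edges, then $\Sigma\subseteq\delta(X)$, and $\Sigma+\delta(X)$ is a position of size two, which is impossible. So~\eqref{menger} holds and $J$ is twisted, a contradiction. This proves (1).

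\medskip Two short vertices $u,v$ are \emph{far} if no edge of $\Sigma(u)$ is close to an edge of $\Sigma(v)$.

\medskip\noindent(2) \emph{If $u,v$ are far, then writing them on their positions gives a diagram of $S\cup\{u,v\}$. Moreover, no component of the set of silent vertices contains neighbours of both.}

Suppose that the first statement fails. Add $u$ to the diagram. Then $v$ has a position consisting of $\Sigma(v)$ and the two halves of one edge of $\Sigma(u)$.

Suppose instead that only the second statement fails. Take a shortest path of silent vertices from a neighbour of $u$ to a neighbour of $v$, and eliminate it as in Lemma~\ref{path}. This does not change adjacencies to $S$. Either $a(u,v)$ changes, and we are in the previous case, or a silent vertex remains that is adjacent to both $u$ and $v$. In the latter case add $u$ and $v$ to the diagram. The remaining vertex has a position consisting of the two halves of an edge of $\Sigma(u)$ and the two halves of an edge of $\Sigma(v)$.

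In both cases we have a position of size four, with two edges associated with each of $u$ and $v$. Let $X$ be a set of vertices of the enlarged diagram, and let $X'=X\cap S$. The edges of the old cut $\delta(X')$ contribute at least $|\delta(X')|$ to the left side of~\eqref{menger}. Suppose that $w\in\{u,v\}$ and no edge of $\Sigma(w)$ has an end in $X'$. Then $w$ contributes four more, through its own four edges if $w\in X$, and through its two associated edges otherwise. This applies to both $u$ and $v$ if $X'$ is empty, and to at least one of them if $X'$ is tight. So~\eqref{menger} holds, a contradiction. This proves (2).

\medskip\noindent(3) \emph{No vertex of $C$ is silent.}

For each short $v$ choose $\ell(v)\in\Sigma(v)$. Each component of silent vertices has a short neighbour, since $J$ is connected and ports are not silent. Choose one such neighbour $u$, and put $\ell(v)=\ell(u)$ for all $v$ in the component. By (1) and (2), if two adjacent vertices include a silent one, then their values of $\ell$ are at distance at most three.

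More generally, let $u,u'\notin S$ with $\Sigma(u)=\Sigma(u')$, and let $v$ be a third vertex that is adjacent to $u$ but not to $u'$. Then $v\notin S$, and $\ell(v)$ is within distance three of $\ell(u)$. We have just seen this when $u$ or $v$ is silent. When both are short, it holds because by (2) they cannot be far.

Suppose that $c\in C$ is silent. By (1), the vertices $v$ with $\ell(v)$ within distance nine of $\ell(c)$ have at most $b$ different positions $\Sigma(v)$, for an absolute constant $b$. Every $y_k$ lies outside $S$, with $\ell(y_k)$ within distance three of $\ell(c)$. For all but at most $b$ indices $k$ there is $l>k$ with $\Sigma(y_l)=\Sigma(y_k)$. For these $k$, we have $x_k\notin S$, and $\ell(x_k)$ is within distance six of $\ell(c)$. Repeating the argument with these $x_k$, we find at least $K-2b$ ports outside $S$ whose values of $\ell$ are within distance nine of $\ell(c)$. But different ports have different positions. Taking $K=3b+1$ proves (3).

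\medskip The set $C\cap S$ induces a circle graph, so it is basic. By (3), all other vertices of $C$ are short. Group them into cells according to $\Sigma(v)$. Each cell lies in the neighbourhood of a vertex of $S$. By (1), each cell is far from all but boundedly many others. So we can colour the cells with finitely many colours so that cells of the same colour are far. By (2), each colour class is a basic set of circle type. Hence $C$ is small, a contradiction.
\end{proof}

\section{The partition theorem}

We now combine many twisted graphs to finish the proof.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{multicover} and~\ref{notaps}, outcome (b) of Lemma~\ref{multicover} holds, and there is a state $(X,I)$ such that no vertex of $X$ is a tap on any substate. So all patterns of vertices of $X$ on substates are $(1,0)$ or $(0,1)$.

We construct a long finite sequence of \emph{windows}. By Lemma~\ref{split}, choose large anti-complete $A,B\subseteq X$, with $A$ connected, and keep infinitely many rows $i$ for which $z_i(B)$ is anti-complete to $A$. The set $A$ is the next window.

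Let $K$ be as in Lemma~\ref{twisted}, and put $A_0=A$. For $k=1,\dots,2K$, let $x_k$ be the centre of a large 2-ball of $G[A_{k-1}]$. Let $A_k$ be a large set of vertices at distance exactly two from $x_k$ in this graph, shrunk so as to be anti-complete to every parent of $x_k$. Pass to a substate of $(B,I)$ on which every $x_k$ has a pattern. Keep $K$ of the $x_k$ that have the same pattern, in their original order, and call them the \emph{terminals} of the window. Then continue from this substate.

At the end keep only windows with the same pattern $(\alpha,\beta)$, and a long finite set of the surviving rows. Order these rows increasingly if $\alpha=1$, and decreasingly if $\beta=1$. We shall use parents of terminals, at most one from each row, and call them ports. The windows are pairwise anti-complete, and a port has no neighbour in any window other than its own. Two ports from different windows are adjacent exactly when their windows and their rows come in the same order.

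Form a list of empty strands, with one for each window in order, followed by one for each row in order. We call these the two \emph{sides} of the list. If we write each port in the strand of its window and in the strand of its row, then two ports from different windows are interlaced exactly when they are adjacent.

Suppose first that $H$ is not a circle graph. The edges of $K_h^2$ can be partitioned into a star forest and a matching, and both are circle graphs. Concatenating their words gives a word $w'$ with $I(w')=K_h^2$, in which every letter occurs four times. Let $n$ be the length of $w'$.

For each letter of $w'$, choose a window and give its terminals ports in $K$ rows of their own, in order. Leave at least $4n$ unused windows before, between and after the chosen ones, and do the same for the rows. Each chosen window together with its ports satisfies Lemma~\ref{twisted}, with $C=A_{2K}$, and so is twisted. The eliminations that this involves affect nothing outside the window and its ports. Write the resulting diagram in the corresponding strands of our list, with its vertex $v$ written on the four edges of $\Sigma$. We identify $v$ with the letter of $w'$ and declare it special. All other letters are ordinary.

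If two letters come from different windows, then they share no strand. So whether they are interlaced depends only on the parities of their numbers of occurrences in each strand. Thus the graph of the whole word is a pivot-minor of $G$.

Each of the $n$ special occurrences lies on its own trail, which runs from the start of some strand to the end of some strand. These trails are edge-disjoint, so no start or end is used twice. Match the trails with the occurrences in $w'$. We shall join each trail to the next, in the cyclic order of $w'$, using ports from unused windows in unused rows.

Suppose that we must go from the end of a strand $\sigma$ to the start of a strand $\sigma'$. If these are on different sides, add one letter, occurring just after $\sigma$ and just before $\sigma'$. The trail enters this letter at the first of these occurrences and leaves it at the second. If they are on the same side, add two letters, one just after $\sigma$ and one just before $\sigma'$. Place their other occurrences consecutively, in this order, at the end of the other side, and let the trail pass through both letters. Every added letter occurs once on each side. So it is realised by a port of an unused window in an unused row, and we have left enough of these.

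We now have a closed trail that reads $w'$. By Lemma~\ref{reroute}, $K_h^2$ is a pivot-minor of $G$, contrary to Lemma~\ref{universal}.

Finally, suppose that $H$ is a circle graph. Let $w'$ be a word for $H$ in which every letter occurs twice. From each chosen window use just one port, and declare it special. Its two occurrences are alone in their strands, which serve as the two trails. The same construction gives $H$ as a pivot-minor, without using Lemma~\ref{twisted}. This final contradiction proves the theorem.
\end{proof}

\section{Colouring and control}

From now on all graphs are finite. It remains to colour basic sets.

\begin{theorem}[Davies~{\cite[Theorems 1 and 2]{circle}}]\label{circlebound}
The largest chromatic number of a circle graph with clique number at most $\omega$ is $\Theta(\omega\log\omega)$.
\end{theorem}

\begin{lemma}\label{colour}
Let $k=\chi^{(1)}(G)$. Every basic set of line type in $G$ is $4k$-colourable, and every basic set of circle type is $O(k\log k)$-colourable.
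\end{lemma}

\begin{proof}
Replace each cell $M$ by a clique of size $\chi(G[M])$. A colouring of the resulting graph gives a colouring of the basic set with the same colours. Suppose that $M_1,\dots,M_r$ are pairwise complete cells. Then $M_1$ and $M_2\cup\dots\cup M_r$ each lie in a closed neighbourhood, so $\sum_i\chi(G[M_i])\le2k$. Hence the new graph has clique number at most $2k$. For line type it is the line graph of a multigraph, so its maximum degree is less than $4k$. For circle type it is a circle graph, and Theorem~\ref{circlebound} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
The upper bounds follow from Theorem~\ref{main} and Lemma~\ref{colour}, since different components of a quotient can use the same colours. Closed neighbourhoods in circle graphs induce permutation graphs, which are perfect. So $\chi^{(1)}=\omega$ for circle graphs, and Theorem~\ref{circlebound} gives the lower bound.
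\end{proof}

The next lemma uses two rounds of the levelling from~\cite{gyarfas}.

\begin{lemma}\label{balls}
A basic set of circle type can be partitioned into 16 sets, each of whose components is contained in a 2-ball of $G$.
\end{lemma}

\begin{proof}
We may assume that the quotient is connected and has at least two vertices. Then the cells of a 2-ball of the quotient lie in a 2-ball of $G$. So it suffices to consider a connected circle graph. We use the fact that if two connected sets of chords are anti-complete, then the ends of each lie in an arc containing no end of the other.

Partition the graph into levels from any root, and let $C$ be a component of a level $i$. We shall partition $C$ into eight suitable sets. Using the parity of $i$ then gives the lemma. We may assume that $i\ge2$. The ends of $C$ lie in an arc $A$ containing no end from levels $0,\dots,i-2$, and we view the chords of $C$ as intervals of $A$. Each $c\in C$ crosses a chord $p(c)$ of level $i-1$. This chord has one end inside the interval $c$ and the other outside $A$.

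Now partition $C$ into levels from the interval with the leftmost end, and let $C'$ be a component of a level $j$. It suffices to cover $C'$ by four 2-balls, so we may assume that $j\ge2$. The union $A'$ of the intervals of $C'$ contains no end from levels $0,\dots,j-2$. So each neighbour $y$ of $C'$ in level $j-1$ has exactly one end in $A'$.

Let $c$ and $c'$ be the intervals of $C'$ that contain the left and right ends of $A'$. If $y$ extends to the left of $A'$, then either it crosses $c$, or it contains $c$ and so crosses $p(c)$. The same holds on the right. Hence the 2-balls around $c,p(c),c',p(c')$ cover $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemmas~\ref{colour} and~\ref{balls}, every basic set is $16\chi^{(2)}(G)$-colourable. So Theorem~\ref{main} gives $\chi(G)\le16c\,\chi^{(2)}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vm}]
A graph $G$ with no $H$ vertex-minor has no $H$ pivot-minor, so Theorem~\ref{main} applies. Consider a component of a quotient that is the line graph of a graph $R$. It is an induced subgraph of $G$.

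Suppose that $R$ has a subgraph that is a subdivision of $K_{h+1}^1$. Then it contains a subdivision of $K_h^1$ with a pendant edge at each branch vertex. In the line graph of this subgraph, locally complement at the pendant edges. The result is a subdivision of $K_h^1$, which has an $H$ vertex-minor~\cite[Section~2]{davies}. So $R$ has no such subgraph.

By Mader's theorem~\cite{mader} that large average degree forces a subdivision of any given graph, $R$ has bounded degeneracy. Its edges can therefore be partitioned into boundedly many star forests. The line graph of a star forest is a disjoint union of cliques, which is a circle graph.
\end{proof}

Neither kind of quotient can be omitted from Theorem~\ref{main}. Circle graphs are needed by Lemma~\ref{colour} and Theorem~\ref{circlebound}. For line graphs, whose pivot-minors form a proper class~\cite{oum}, we use an observation from~\cite{walczak}. If $R$ has large girth, then a 2-ball of its line graph corresponds to a forest in $R$. So by Lemma~\ref{balls}, a partition of this line graph into $c$ basic sets of circle type gives a partition of $E(R)$ into $16c$ forests. This is impossible when $R$ has average degree at least $32c$.

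\end{document}
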